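\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\td}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of soliton resolution for CM-DNLS]{A short proof of soliton resolution for the Calogero--Moser derivative nonlinear Schr\"odinger equation}
\author{Claude}
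\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Kwon proved soliton resolution for the Calogero--Moser derivative nonlinear Schr\"odinger equation (CM-DNLS), for all $H^1$ solutions that blow up in finite time and all global solutions in $H^{1,1}$. We give a short proof of their theorem, with no assumption of symmetry, size, or chirality.

The main point is that the Szeg\H{o} projection of $|u|^2$ solves a \emph{Riccati equation} in the space variable, up to an error controlled by the mass and the energy. Integrating this equation shows that, near any point where the projection is large, $u$ is one soliton plus a function bounded in $H^1$, on an interval of fixed length. This replaces the variational argument, the coercivity estimates, and the induction on bubbles of the original proof. It also shows that different solitons blow up at different points, each at a scale $O((T-t)^{3/2})$.
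\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about \emph{soliton resolution} for the Calogero--Moser derivative nonlinear Schr\"odinger equation
\begin{equation}
\begin{cases}
i\partial_t u+\partial_{xx}u+2D_+(|u|^2)u=0,\qquad u:[0,T)\times\R\to\C,\\
u(0)=u_0\in H^1(\R),
\end{cases}\tag{CM-DNLS}\label{CM}
\end{equation}
where $D_+=-i\partial_x\Pi_+$ and $\Pi_+$ is the orthogonal projection of $L^2$ onto the Hardy space $L^2_+=\{g\in L^2:\operatorname{supp}\widehat g\subset[0,\infty)\}$. Elements of $L^2_+$ are called \emph{chiral}. Our aim is an elementary proof of the resolution theorem of Kim and Kwon \cite{KK}.

The equation was derived in \cite{ABW} as a continuum limit of the Calogero--Moser particle system, and G\'erard and Lenzmann \cite{GL} found a Lax pair for it. Of its conservation laws we need the mass and the energy,
\[
M(u)=\|u\|_{L^2}^2,\qquad E(u)=\tfrac12\|\bfD_uu\|_{L^2}^2,\qquad \bfD_uu\coloneqq\partial_xu-i\Pi_+(|u|^2)u.
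\]
Scaling, phase rotation, translation, and Galilean boosts act on profiles by
\[
[g]_{\la,\ga,y}(x)\coloneqq\frac{e^{i\ga}}{\la^{1/2}}\,g\Big(\frac{x-y}{\la}\Big),\qquad \Gal_c(g)(t,x)\coloneqq e^{icx-ic^2t}g(x-2ct).
\]
There is also a pseudo-conformal symmetry on $H^{1,1}=\{g\in H^1:xg\in L^2\}$. The \emph{soliton} is the static chiral solution
\[
\calR(x)=\frac{\sqrt2}{x+i},\qquad M(\calR)=2\pi,\qquad E(\calR)=0.
\]

We recall some earlier results. Local well-posedness in $H^s$ is due to de Moura and Pilod \cite{MP} for $s>\frac12$, and to Chapouto, Forlano, and Laurens \cite{CFL} for $s>0$. G\'erard and Lenzmann \cite{GL} proved that the modulations of $\calR$ are the only nonzero functions of zero energy, and that chiral $H^1$ solutions of mass at most $2\pi$ are global. Below this mass, Killip, Laurens, and Vi\c{s}an \cite{KLV} obtained global well-posedness in $L^2_+$. Slightly above it, Sobolev norms can be unbounded \cite{HK}, and smooth solutions can blow up in finite time \cite{KKK,JK}. The rates of regular single-bubble blow-up were classified in \cite{JKKK}.

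The following is \cite[Theorem 1.1]{KK}, with a few conclusions sharpened as described in Comment~2 below.

\begin{thm}[Soliton resolution for \eqref{CM}]\label{thm:main}
Let $u\in C([0,T);H^1)$ be the forward maximal solution of \eqref{CM} with data $u_0\in H^1$.

\noindent\textbf{(Finite-time blow-up solutions)} Suppose $T<\infty$. Then one can find an integer $1\le N\le M(u_0)/M(\calR)$, a time $\tau\in(0,T)$, $C^1$ maps $(\la_j,\ga_j,x_j):[\tau,T)\to\R_+\times\R/2\pi\Z\times\R$ for $1\le j\le N$, and $z^*\in H^1$ such that
\begin{equation}\label{eq:res blowup}
u(t)-\sum_{j=1}^N[\calR]_{\la_j(t),\ga_j(t),x_j(t)}\to z^*\quad\text{in }L^2\text{ as }t\to T,
\end{equation}
and the following hold.
\begin{itemize}
\item (Centers, no bubble tree) The limits $x_j(T)=\lim_{t\to T}x_j(t)$ exist in $\R$ and are pairwise distinct, and $|x_j-x_{j'}|/\la_j\to\infty$ for $j\ne j'$.
\item (Profile) $M(z^*)=M(u_0)-NM(\calR)$. If $u_0\in H^{1,1}$, then $xz^*\in L^2$.
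\item (Scales) $\|u(t)\|_{\dot H^1}\sim\max_j\la_j(t)^{-1}$, and $\la_j(t)\lesssim(T-t)^{3/2}$ for each $j$.
\item (Chirality) If $u_0\in L^2_+$, then all terms in \eqref{eq:res blowup}, including $z^*$, are chiral.
\end{itemize}

\noindent\textbf{(Global solutions)} Suppose $T=\infty$ and $u_0\in H^{1,1}$. Then one can find an integer $0\le N\le M(u_0)/M(\calR)$, a time $\tau>0$, $C^1$ maps $(\la_j,\ga_j,c_j):[\tau,\infty)\to\R_+\times\R/2\pi\Z\times\R$ for $1\le j\le N$, and $u^*\in H^{1,1}$ such that
\begin{equation}\label{eq:res global}
u(t)-\sum_{j=1}^N\Gal_{c_j(t)}\big([\calR]_{\la_j(t),\ga_j(t),0}\big)-e^{it\partial_{xx}}u^*\to0\quad\text{in }L^2\text{ as }t\to\infty.
\end{equation}
If $N=0$, this says that $u$ scatters. If $N\ge1$, the following hold.
\begin{itemize}
\item (Velocities, no bubble tree) The limits $c_j(\infty)=\lim_{t\to\infty}c_j(t)$ exist in $\R$ and are pairwise distinct. The centers $x_j=2tc_j$ satisfy $|x_j-x_{j'}|/\la_j\to\infty$ for $j\ne j'$.
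\item (Profile) $M(u^*)=M(u_0)-NM(\calR)$.
\item (Scales) $\|u(t)\|_{\dot H^1}\sim\max_j\la_j(t)^{-1}$, and $\la_j(t)\lesssim t^{-1/2}$ for each $j$.
\item (Chirality) The $j$-th soliton in \eqref{eq:res global} may be replaced by the chiral function $[\calR]_{\la_j,\ga_j+tc_j^2,2tc_j}$. If $u_0\in L^2_+$, then $u^*\in L^2_+$, so all terms can be taken chiral.
\end{itemize}
\end{thm}

For integrable equations, theorems of this kind usually come from inverse scattering or from an explicit formula; see \cite{ES} for KdV and \cite{GGM} for Benjamin--Ono. Without integrability they are known mostly under symmetry, as for energy-critical waves \cite{DKM}, wave maps \cite{JL}, and the self-dual Chern--Simons--Schr\"odinger equation \cite{KKO}. The proof in \cite{KK} is of the second type and builds on \cite{KKO}. A spectral approach to \eqref{CM} was recently given by Tian and Zhang \cite{TZ}. It concerns chiral $L^2$ data under additional spectral and dynamical hypotheses, so it does not contain Theorem~\ref{thm:main}.

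\vspace{5bp}
\noindent\textbf{Gauge transform.}

Set
\[
\calG(u)\coloneqq-ue^{-i\theta_u},\qquad\theta_u(x)\coloneqq\frac12\int_{-\infty}^x|u(y)|^2dy.
\]
The map $\calG$ is a bijection of $H^1$ that commutes with modulations. By \cite[Section 1.1]{GL}, $u$ solves \eqref{CM} if and only if $v=\calG(u)$ solves
\begin{equation}
i\partial_tv+\partial_{xx}v+|D|(|v|^2)v-\tfrac14|v|^4v=0.\tag{$\calG$-CM}\label{GCM}
\end{equation}
The soliton becomes $Q\coloneqq\calG(\calR)=\sqrt2\,(1+x^2)^{-1/2}$. We also recover \cite[Theorem 1.2]{KK}.

\begin{thm}[Soliton resolution for \eqref{GCM}]\label{thm:gauged}
All assertions of Theorem~\ref{thm:main}, except the two on chirality, hold for forward maximal $H^1$ solutions of \eqref{GCM}, with $Q$ in place of $\calR$.
\end{thm}

\noindent\textbf{Comments on Theorems~\ref{thm:main} and~\ref{thm:gauged}.}

\emph{1. Method.} In \cite{KK}, a soliton is extracted by a variational argument and modulation theory. Coercivity of the linearized operator and a long nonlinear estimate, called energy bubbling, then bound the energy of what remains. Further solitons are extracted inductively, with a no-return argument at each stage, and bubble trees are excluded by a separate induction. We need none of these steps, nor the uniqueness of the ground state. They are replaced by one integral identity and two linear first-order ODEs. As in \cite{KK}, the Lax pair and the explicit formula are not used. On the other hand, our argument depends on the algebra of $\Pi_+$, and may be harder to transfer to other models.

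\emph{2. Sharper conclusions.} The bounds stated in \cite{KK} are $\la_j\lesssim T-t$ and $\la_j\lesssim1$. For $N=1$, the exponents $\frac32$ and $-\frac12$ are due to Jeong, Kim, Kim, and Kwon \cite{JKKK}, following \cite{KKO}; here they are obtained for every $N$. The distinctness of the $x_j(T)$ and of the $c_j(\infty)$ is not stated in \cite{KK}, and $\partial_xz^*,xu^*\in L^2$ is obtained there only for \eqref{GCM}. For global solutions, chirality of the components is meant as in \cite[Section 5]{KK}: a boosted soliton may be exchanged for an unboosted one with the same center and scale.

\emph{3. Borrowed ideas.} At zero energy, the Riccati equation for $\Pi_+(|u|^2)$ is how G\'erard and Lenzmann identify the ground state \cite[Section 4]{GL}. Our contribution is a quantitative form of their argument at positive energy. The estimate behind it, \eqref{eq:key}, is a variant of the classical $L^2$ bound for the normalized Cauchy transform; see \cite{CMR}. The control of localized mass by a nonnegative energy goes back to \cite{Merle,Banica} and is used throughout \cite{KK}. The description of the limiting mass density as a profile plus point masses is modeled on \cite{MR}. The transfer of the resolution by the pseudo-conformal and gauge transforms follows \cite{KK}, although we use the gauge transform in the opposite direction.

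\vspace{5bp}
\noindent\textbf{Outline of the proof.}

We measure concentration by the size of
\begin{equation}\label{eq:def m}
m\coloneqq i+i\Pi_+(|u|^2),\qquad\text{for which}\qquad\Im m=1+\tfrac12|u|^2.
\end{equation}
At a fixed time, $\partial_xu=mu+f$ and $\partial_xm=m^2+km$, where $f$ and $k$ are controlled by the mass and the energy. Where $m$ is bounded, the first equation bounds $u$ in $H^1$. Near a point where $m$ is large, we use $w=-1/m$ and $h=wu$, which satisfy
\[
\partial_xw=1-kw,\qquad\partial_xh=w(f-ku).
\]
Since $w$ is small, $w\approx x-x_0+i\la$ and $h$ is nearly constant. The formula for $\Im m$ forces $|h|^2\approx2\la$ at $x_0$. Hence $u=h/w$ is close to a soliton, on an interval whose length does not depend on $\la$.

As $t\to T<\infty$, the density $|u(t)|^2dx$ converges to a measure. The function $m$ stays bounded away from the atoms of this measure, and near each atom it is large at \emph{every} late time. So there is exactly one soliton per atom, and the remainder is bounded in $H^1$.

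\vspace{5bp}
\noindent\textbf{Organization of the paper.}

Section~\ref{sec:prelim} lists the standard facts we use and constructs the limiting measure. Section~\ref{sec:bubbling} contains the fixed-time analysis, and Section~\ref{sec:multi} the analysis as $t\to T$. The theorems are deduced in Section~\ref{sec:proof}.

\section{Notation and preliminaries}\label{sec:prelim}

We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ for $A\lesssim B\lesssim A$. In Section~\ref{sec:bubbling}, constants depend only on upper bounds for the mass and the energy. Afterwards they may depend on the solution, but not on time. A prime on a function denotes $\partial_x$. We fix a smooth $0\le\chi\le1$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. The Fourier transform is $\widehat g(\xi)=\int g(x)e^{-ix\xi}dx$. Note that
\begin{equation}\label{eq:soliton}
[\calR]_{\la,\ga,y}(x)=\frac{\sqrt{2\la}\,e^{i\ga}}{x-y+i\la}\in L^2_+.
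\end{equation}

The Poisson integral of a function in $L^2_+$ is holomorphic in the upper half-plane. Multiplication by a bounded holomorphic function on the half-plane preserves $L^2_+$. By Plancherel's theorem, $\int g_1g_2\,dx=0$ for $g_1,g_2\in L^2_+$. We will also use Hardy's inequality $\|x^{-1}\int_0^xF\|_{L^2(0,\delta)}\le2\|F\|_{L^2(0,\delta)}$.

Besides the gauge equivalence, we take for granted two standard facts about the equation, as does \cite{KK}.

\emph{Cauchy theory} \cite{MP,GL}. \eqref{CM} is locally well-posed in $H^1$, with a time of existence depending only on $\|u_0\|_{H^1}$. In particular, $\|u(t)\|_{H^1}$ is unbounded if the maximal time $T$ is finite. The flow preserves mass, energy, and chirality.

\emph{Pseudo-conformal symmetry} \cite{GL}. For $t>0$, let $\calC_t$ be the unitary operator $\calC_tg(x)=t^{-1/2}e^{ix^2/4t}g(x/t)$. If $u$ is a forward global solution with $u_0\in H^{1,1}$, then
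\begin{equation}\label{eq:pc}
u(t)=\calC_tU(-1/t),\qquad t\ge1,
\end{equation}
defines a solution $U\in C([-1,0);H^{1,1})$ with constant mass and energy. (The constancy of $E(U(-1/t))=\frac18\|xu+2it\bfD_uu\|_{L^2}^2$ is the virial identity.)

With $m$ as in \eqref{eq:def m}, the equation reads
\begin{equation}\label{eq:eqn m}
\partial_tu=iu''-2im'u.
\end{equation}

\begin{lem}[Limit of the mass density]\label{lem:mass}
Let $t_0<T<\infty$, and let $u\in C([t_0,T);H^1)$ solve \eqref{eq:eqn m} with constant mass $M_0$ and energy $E_0$. Then
\begin{equation}\label{eq:tight}
\lim_{L\to\infty}\ \sup_{t_0\le t<T}\|u(t)\|_{L^2(|x|\ge L)}=0.
\end{equation}
There is a positive measure $\mu$ with $\mu(\R)=M_0$ such that, for every bounded real Lipschitz function $\psi$ and every $t\in[t_0,T)$,
\begin{equation}\label{eq:mass}
\big|\|\psi u(t)\|_{L^2}-\|\psi\|_{L^2(\mu)}\big|\le\sqrt{8E_0}\,\|\psi'\|_{L^\infty}(T-t).
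\end{equation}
If $xu(t_0)\in L^2$, then $\sup_t\|xu(t)\|_{L^2}$ and $\int x^2d\mu$ are finite.
\end{lem}

\begin{proof}
By \eqref{eq:eqn m} and \eqref{eq:def m},
\[
\partial_t|u|^2=-2\partial_x\big(\Im(\ol uu')-\tfrac12|u|^4\big)=-2\partial_x\Im(\ol u\,\bfD_uu).
\]
Hence $|\frac{d}{dt}\|\psi u\|_{L^2}^2|\le4\sqrt{2E_0}\,\|\psi'\|_{L^\infty}\|\psi u\|_{L^2}$, so $t\mapsto\|\psi u(t)\|_{L^2}$ is Lipschitz with constant $\sqrt{8E_0}\,\|\psi'\|_{L^\infty}$. The choice $\psi=1-\chi(2x/L)$ gives \eqref{eq:tight}. By this tightness, along some sequence $t_n\to T$ the measures $|u(t_n)|^2dx$ converge against bounded continuous functions to a measure $\mu$ of mass $M_0$. The Lipschitz bound between $t$ and $t_n$ gives \eqref{eq:mass} in the limit. For the last claim, take $\psi=\min(|x|,L)$ and let $L\to\infty$.
\end{proof}

\section{Riccati equation and one bubbling}\label{sec:bubbling}

Time plays no role in this section. We fix $u\in H^1$ with $M(u)\le M_0$ and $E(u)\le E_0$, and define $m$ by \eqref{eq:def m}. Since $m-i\in H^1$, the function $m$ is bounded and locally absolutely continuous. Also $|m|\ge\Im m\ge1$.

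\begin{prop}[One bubbling]\label{prop:bubble}
There are $K>1$ and $\delta\in(0,1)$, depending only on $M_0$ and $E_0$, with the following property. If $|m(y)|\ge K$ at some $y\in\R$, then there is a soliton $S=[\calR]_{\la,\ga,x_0}$ such that
\begin{equation}\label{eq:bubble para}
\la+|x_0-y|\lesssim|m(y)|^{-1}
\end{equation}
and, on the interval $I=[x_0-\delta,x_0+\delta]$,
\begin{equation}\label{eq:bubble est}
|u(x)-S(x)|\lesssim(\la+|x-x_0|)^{1/2},\qquad\|(u-S)'\|_{L^2(I)}\lesssim1.
\end{equation}
\end{prop}

The proof rests on the next lemma, which is the only place where we have to estimate a nonlocal term.

\begin{lem}[Riccati equation]\label{lem:riccati}
We have
\begin{equation}\label{eq:riccati}
u'=mu+f,\qquad m'=m^2+km,
\end{equation}
where
\begin{equation}\label{eq:fk}
\|f\|_{L^2}+\|ku\|_{L^2}+\sup_{b\in\R}\|k\|_{L^2(b-1,b+1)}\lesssim1.
\end{equation}
\end{lem}

\begin{proof}
The first equation holds with $f=\bfD_uu-iu$. For the second, put $p=m-i=i\Pi_+(|u|^2)$ and $G=p'-p^2$. Since $p\in H^1\cap L^2_+$ is bounded, $G\in L^2_+$. Since $\Im p=\frac12|u|^2$,
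\[
\Im G=\Re(\ol uu')-|u|^2\Re p=\Re(\ol u\,\bfD_uu).
\]
The Poisson integral of $m$ is holomorphic and has imaginary part at least $1$. So its reciprocal is bounded and holomorphic, and $k_0\coloneqq G/m$ belongs to $L^2_+$. Therefore $\int\ol G\,\ol{k_0}\,dx=0$, and
\[
\int m|k_0|^2dx=\int G\,\ol{k_0}\,dx=2i\int(\Im G)\,\ol{k_0}\,dx.
\]
Taking imaginary parts, we get
\[
\|k_0\|_{L^2}^2+\tfrac12\|k_0u\|_{L^2}^2\le2\|\bfD_uu\|_{L^2}\|k_0u\|_{L^2}\le8E(u)+\tfrac14\|k_0u\|_{L^2}^2.
\]
All terms are finite because $u\in L^\infty$. Thus
\begin{equation}\label{eq:key}
\|k_0\|_{L^2}^2+\tfrac14\|k_0u\|_{L^2}^2\le8E(u).
\end{equation}
Finally, $m'=(m-i)^2+k_0m=m^2+km$ with $k=k_0-2i-1/m$, and $|k|\le|k_0|+3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bubble}]
Let $w=-1/m$ and $h=wu$. Then $\Im w>0$, and \eqref{eq:riccati} becomes
\begin{equation}\label{eq:linear}
w'=1-kw,\qquad h'=w(f-ku).
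\end{equation}

\textbf{Step 1.} (The parameters) For $|x-b|\le1$, Gr\"onwall's inequality and \eqref{eq:fk} give $|w(x)|\lesssim|w(b)|+|x-b|$. Inserting this in \eqref{eq:linear}, we obtain
\begin{equation}\label{eq:w affine}
\begin{split}
|w(x)-w(b)-(x-b)|&\lesssim(|w(b)|+|x-b|)\Big|\int_b^x|k|\,ds\Big|\\
&\lesssim(|w(b)|+|x-b|)\,|x-b|^{1/2}.
\end{split}
\end{equation}
Take $b=y$ and set $\eta=|w(y)|\le K^{-1}$. If $K$ is large, then
\[
\pm\Re w(y\pm2\eta)\ge\eta-C\eta^{3/2}>0.
\]
So $\Re w$ vanishes at some $x_0$ with $|x_0-y|\le2\eta$, and $w(x_0)=i\la$ with $0<\la\lesssim\eta$. This is \eqref{eq:bubble para}. Enlarging $K$, we have $\la<1$.

Translate so that $x_0=0$, and write $\ell(x)=x+i\la$. By \eqref{eq:w affine} with $b=0$, we can fix $\delta$ so small that $\frac12|\ell|\le|w|\le2|\ell|$ on $I$. As $m(0)=i/\la$, \eqref{eq:def m} gives $1+\frac12|u(0)|^2=1/\la$, that is, $|h(0)|^2=2\la(1-\la)$. Let $\ga=\arg h(0)$ and $S=[\calR]_{\la,\ga,0}$. By \eqref{eq:soliton},
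\begin{equation}\label{eq:amplitude}
h(0)/\ell=\sqrt{1-\la}\;S.
\end{equation}

\textbf{Step 2.} (The remainder) We work on $[0,\delta]$; the other half of $I$ is treated in the same way. Set
\[
A(x)=\int_0^x\big(|f|+|k|+|ku|\big)ds.
\]
By \eqref{eq:fk}, the Cauchy--Schwarz inequality, and Hardy's inequality,
\begin{equation}\label{eq:A}
A(x)\lesssim x^{1/2},\qquad\|A/x\|_{L^2(0,\delta)}\lesssim1.
\end{equation}
Let $0\le s\le x\le\delta$. Since $|w|\sim|\ell|$ and $|\ell|$ is increasing, \eqref{eq:linear} gives
\begin{equation}\label{eq:h}
|h(x)-h(s)|\lesssim|\ell(x)|A(x).
\end{equation}
Dividing by $|\ell(x)|\ge|\ell(s)|$ and using $|u|\sim|h|/|\ell|$, we find $|u(x)|\lesssim|u(s)|+1$. Together with the first line of \eqref{eq:w affine} for $b=0$, this yields
\begin{equation}\label{eq:wu}
|\ell(x)-w(x)|\,|u(x)|\lesssim|\ell(x)|\int_0^x|k(s)|\,|u(x)|\,ds\lesssim|\ell(x)|A(x).
\end{equation}
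Now let $\eps=u-h(0)/\ell$. From $h=wu$ and $u'=f-u/w$, we have the identities
\[
\eps=\frac{(h-h(0))+(\ell-w)u}{\ell},\qquad\eps'=f-\frac{\eps}{\ell}-\frac{(\ell-w)u}{\ell w}.
\]
By \eqref{eq:h} and \eqref{eq:wu}, $|\eps|\lesssim A$ and $|\eps'|\lesssim|f|+A/x$. So \eqref{eq:A} gives \eqref{eq:bubble est} with $\eps$ in place of $u-S$. By \eqref{eq:amplitude}, these two functions differ by $(1-\sqrt{1-\la})S$. This term also obeys the bounds in \eqref{eq:bubble est}, because $0\le1-\sqrt{1-\la}\le\la$, $\la|S|\le\sqrt{2\la}$, and $\la\|S'\|_{L^2}=\|\calR'\|_{L^2}$.
\end{proof}

\section{Multi-soliton configuration}\label{sec:multi}

Throughout this section, $u$ and $\mu$ are as in Lemma~\ref{lem:mass}, and $m(t,x)$ is defined from $u(t)$ by \eqref{eq:def m}. We do not assume that $u$ blows up at $T$.

\begin{prop}[Multi-soliton configuration]\label{prop:multi}
The measure $\mu$ has finitely many atoms $a_1<\dots<a_N$, where $N\ge0$. For all $t$ close to $T$, there are solitons $S_j(t)=[\calR]_{\la_j(t),\ga_j(t),x_j(t)}$, $1\le j\le N$, with the following properties.
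\begin{enumerate}
\item The remainder $\eps(t)=u(t)-\sum_jS_j(t)$ is bounded in $H^1$. It converges in $L^2$ to a function $z^*\in H^1$ that vanishes at every $a_j$.
\item $\mu=|z^*|^2dx+2\pi\sum_j\delta_{a_j}$.
\item $|x_j(t)-a_j|\lesssim T-t$ and $\la_j(t)\lesssim(T-t)^{3/2}$.
\item If $N\ge1$, then $\|u(t)\|_{\dot H^1}\sim\max_j\la_j(t)^{-1}$.
\end{enumerate}
\end{prop}

These parameters are chosen separately at each time. We make them regular afterwards.

\begin{lem}[Smooth parameters]\label{lem:smooth}
There are smooth parameters $(\td\la_j,\td\ga_j,\td x_j)(t)$, defined for $t$ close to $T$, such that
\[
\td\la_j/\la_j\to1,\qquad\td\ga_j-\ga_j\to0\text{ in }\R/2\pi\Z,\qquad(\td x_j-x_j)/\la_j\to0
\]
as $t\to T$. In particular, $[g]_{\td\la_j,\td\ga_j,\td x_j}-[g]_{\la_j,\ga_j,x_j}\to0$ in $L^2$ for every $g\in L^2$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:multi}]
\textbf{Step 1.} ($m$ is large only near atoms) We claim that if $t_n\to T$ and $|m(t_n,y_n)|\to\infty$, then $(y_n)$ is bounded and each of its limit points $a$ satisfies $\mu(\{a\})\ge2\pi$.

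Apply Proposition~\ref{prop:bubble} to $u(t_n)$ at $y_n$. The scale of the resulting soliton tends to $0$, and so does the distance from its center to $y_n$. By the pointwise bound in \eqref{eq:bubble est},
\[
\liminf_{n\to\infty}\|u(t_n)\|_{L^2(|x-y_n|\le r)}\ge\sqrt{2\pi}-C\sqrt r\qquad\text{for }0<r<\delta.
\]
Taking $r$ small, we see from \eqref{eq:tight} that $(y_n)$ is bounded. If $a$ is a limit point, then \eqref{eq:mass} with $\psi=\chi(\frac{x-a}{2r})$ gives $\mu([a-4r,a+4r])^{1/2}\ge\sqrt{2\pi}-C\sqrt r$. The claim follows as $r\to0$.

By the claim and the equation $u'=mu+f$, every closed set $\Omega\subset\R$ containing no atom of $\mu$ satisfies
\begin{equation}\label{eq:outer}
\limsup_{t\to T}\big(\|m(t)\|_{L^\infty(\Omega)}+\|u'(t)\|_{L^2(\Omega)}\big)<\infty.
\end{equation}

\textbf{Step 2.} (One soliton at each atom) Let $a$ be an atom. Use \eqref{eq:mass} with $\psi=\chi(\frac{x-a}{L(T-t)})$. If the constant $L$ is large enough, then $\|\psi u(t)\|_{L^2}\ge\frac12\mu(\{a\})^{1/2}$ for all $t$. Hence, for every $t$, there is a point $y(t)$ with
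\[
|y(t)-a|\le2L(T-t),\qquad|m(t,y(t))|\ge\tfrac12|u(t,y(t))|^2\gtrsim(T-t)^{-1}.
\]
Step 1 now shows that $\mu(\{a\})\ge2\pi$, so there are only finitely many atoms $a_1<\dots<a_N$. For $t$ close to $T$, Proposition~\ref{prop:bubble} applies at the point $y(t)$ attached to $a_j$. It gives a soliton $S_j(t)$ with
\begin{equation}\label{eq:first rate}
\la_j(t)+|x_j(t)-a_j|\lesssim T-t.
\end{equation}

Fix $0<d\le\delta/2$ such that the intervals $I_j=(a_j-d,a_j+d)$ are disjoint. For $t$ close to $T$, the bounds \eqref{eq:bubble est} for $u-S_j$ hold on $I_j$. Outside $I_j$, \eqref{eq:soliton} shows that $S_j=O(\la_j^{1/2})$, both in $H^1$ and pointwise. Using also \eqref{eq:outer} with $\Omega=\R\setminus\bigcup_jI_j$, we conclude that $\|\eps(t)\|_{H^1}\lesssim1$ and
\begin{equation}\label{eq:eps pointwise}
|\eps(t,x)|\lesssim(T-t+|x-a_j|)^{1/2}\qquad\text{for }x\in I_j.
\end{equation}
Since $\|S_j'\|_{L^2(I_j)}\sim\|S_j'\|_{L^2}\sim\la_j^{-1}\to\infty$, we also obtain (4).

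\textbf{Step 3.} (Convergence of the remainder) The family $\eps(t)$ is bounded in $H^1$, and its $L^2$ tails are uniformly small by \eqref{eq:tight} and \eqref{eq:first rate}. It is therefore precompact in $L^2$. For $\phi\in C_c^\infty(\R\setminus\{a_1,\dots,a_N\})$, \eqref{eq:eqn m} gives
\[
\frac{d}{dt}\int u\phi\,dx=-i\int u'\phi'\,dx+2i\int m\,(u\phi)'\,dx.
\]
The right side is bounded as $t\to T$ by \eqref{eq:outer}. So $\int u(t)\phi\,dx$ converges, and so does $\int\eps(t)\phi\,dx$. Such $\phi$ are dense in $L^2$, so $\eps(t)$ has only one limit point $z^*$ as $t\to T$. Thus $\eps(t)\to z^*$ in $L^2$. By the $H^1$ bound, $z^*\in H^1$ and the convergence is also uniform. Now \eqref{eq:eps pointwise} gives
\begin{equation}\label{eq:z pointwise}
|z^*(x)|\lesssim|x-a_j|^{1/2}\qquad\text{for }x\in I_j,
\end{equation}
which completes (1). The densities $|S_j|^2$ concentrate at distinct points, so the products $S_jz^*$ and $S_jS_{j'}$, $j\ne j'$, tend to $0$ in $L^1$. Hence
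\begin{equation}\label{eq:decoupling}
|u(t)|^2-|z^*|^2-\sum_{j=1}^N|S_j(t)|^2\to0\quad\text{in }L^1,
\end{equation}
and (2) follows.

\textbf{Step 4.} (The rate) Let $r=(T-t)^{1/2}$ and $\psi=\chi(\frac{x-a_j}{r}-3)$. For $t$ close to $T$, the support of $\psi$ lies in $[a_j+r,a_j+5r]\subset I_j$ and contains no atom. There we have $|S_j|\sim\la_j^{1/2}/r$ by \eqref{eq:first rate}, and $|\eps|+|z^*|\lesssim r^{1/2}$ by \eqref{eq:eps pointwise} and \eqref{eq:z pointwise}. The other solitons are $O(r)$, so also $|u-S_j|\lesssim r^{1/2}$. By \eqref{eq:mass} and (2),
\[
(\la_j/r)^{1/2}\lesssim\|\psi S_j\|_{L^2}\le\|\psi(u-S_j)\|_{L^2}+\|\psi z^*\|_{L^2}+C\,\frac{T-t}{r}\lesssim r.
\]
Thus $\la_j\lesssim r^3$. With \eqref{eq:first rate}, this proves (3).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Fix $j$ and drop it from the notation. The map $t\mapsto u(t)\in L^\infty$ is uniformly continuous on compact intervals. So we can choose $t_n\uparrow T$ with $\|u(t)-u(t_n)\|_{L^\infty}\le1$ for $t\in[t_n,t_{n+1}]$. For such $t$, \eqref{eq:bubble est} gives
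\begin{equation}\label{eq:close}
\|S(t)-S(t_n)\|_{L^\infty(I_j)}\lesssim1.
\end{equation}
The limits below are taken as $n\to\infty$, uniformly in $t\in[t_n,t_{n+1}]$. Since $\|S\|_{L^\infty(I_j)}=(2/\la)^{1/2}\to\infty$, \eqref{eq:close} implies $\la(t)/\la(t_n)\to1$. Evaluating \eqref{eq:close} at $x(t_n)$ and multiplying by $(\la(t)/2)^{1/2}$, we then get
\[
\frac{e^{i\ga(t)}}{\sigma+i}-\frac{e^{i\ga(t_n)}}{i}\to0,\qquad\sigma\coloneqq\frac{x(t_n)-x(t)}{\la(t)}.
\]
Comparing moduli gives $\sigma\to0$, and hence $\ga(t)-\ga(t_n)\to0$ in $\R/2\pi\Z$.

On $[t_n,t_{n+1}]$, let $(\td\la,\td\ga,\td x)$ move from $(\la,\ga,x)(t_n)$ to $(\la,\ga,x)(t_{n+1})$ along the straight segment, using a shortest arc for the phase. Choose the parametrization to be smooth and constant near both endpoints. The three limits just proved give the lemma.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:gauged}}\label{sec:proof}

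\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1.} \emph{Finite-time blow-up solutions.}

Apply Proposition~\ref{prop:multi}. If $N=0$, then $u=\eps$ is bounded in $H^1$, which contradicts the maximality of $T$. So $N\ge1$. Pass to the parameters of Lemma~\ref{lem:smooth}. This preserves (3), (4), and the $L^2$ convergence in (1). We obtain \eqref{eq:res blowup} and the statements on the centers and the scales, with $x_j(T)=a_j$. By (2) and Lemma~\ref{lem:mass},
\[
M(u_0)=\mu(\R)=M(z^*)+2\pi N,
\]
and $\|xz^*\|_{L^2}^2\le\int x^2d\mu<\infty$ if $u_0\in H^{1,1}$. If $u_0$ is chiral, then the left side of \eqref{eq:res blowup} lies in the closed subspace $L^2_+$, and so does $z^*$.

\textbf{Step 2.} \emph{Global solutions.}

Define $U$ by \eqref{eq:pc}, and apply Proposition~\ref{prop:multi} and Lemma~\ref{lem:smooth} to $U$ on $[-1,0)$. As in Step 1, we get $N\ge0$, distinct points $a_j$, smooth parameters $\mathrm g_j(s)=(\la_j^U,\ga_j^U,x_j^U)(s)$, and $z^*\in H^{1,1}$ with $M(z^*)=M(u_0)-2\pi N$. Since $\calC_t$ is unitary,
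\begin{equation}\label{eq:global pre}
u(t)-\sum_{j=1}^N\calC_t[\calR]_{\mathrm g_j(-1/t)}-\calC_tz^*\to0\quad\text{in }L^2\text{ as }t\to\infty.
\end{equation}
Put
\[
\la_j(t)=t\la_j^U(-1/t),\qquad\ga_j(t)=\ga_j^U(-1/t),\qquad c_j(t)=\tfrac12x_j^U(-1/t).
\]
Then $\la_j\lesssim t^{-1/2}$ and $c_j\to a_j/2$, which gives the statement on the velocities.

For $g\in L^2$, we have $\calC_t[g]_{\mathrm g_j(-1/t)}=e^{ix^2/4t}[g]_{\la_j,\ga_j,2tc_j}$. In the variable $y=(x-2tc_j)/\la_j$,
\[
c_jx-tc_j^2=tc_j^2+c_j\la_jy,\qquad\frac{x^2}{4t}=tc_j^2+c_j\la_jy+\frac{\la_j^2y^2}{4t}.
\]
As $\la_j\to0$ and $c_j$ is bounded, dominated convergence shows that, in $L^2$,
\begin{equation}\label{eq:three}
\begin{split}
\calC_t[g]_{\mathrm g_j(-1/t)}&=\Gal_{c_j}([g]_{\la_j,\ga_j,0})+o(1)\\
&=[g]_{\la_j,\ga_j+tc_j^2,2tc_j}+o(1).
\end{split}
\end{equation}
Define $u^*$ by $\widehat{u^*}(\xi)=(4\pi i)^{1/2}z^*(2\xi)$. Then $u^*\in H^{1,1}$ and $M(u^*)=M(z^*)$. In the formula
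\[
e^{it\partial_{xx}}u^*(x)=(4\pi it)^{-1/2}e^{ix^2/4t}\int e^{-ixy/2t}e^{iy^2/4t}u^*(y)\,dy,
\]
we have $e^{iy^2/4t}u^*\to u^*$ in $L^2$. By Plancherel's theorem, $e^{it\partial_{xx}}u^*-\calC_tz^*\to0$ in $L^2$. Together with \eqref{eq:global pre} and \eqref{eq:three}, this proves \eqref{eq:res global} and its version with chiral solitons. If $u_0\in L^2_+$, applying $1-\Pi_+$ to the latter gives
\[
\|(1-\Pi_+)u^*\|_{L^2}=\|(1-\Pi_+)e^{it\partial_{xx}}u^*\|_{L^2}\to0,
\]
so $u^*\in L^2_+$.

Finally, $\partial_x\calC_tU=\calC_t(t^{-1}U'+\frac i2xU)$, and $\|xU\|_{L^2}$ is bounded by Lemma~\ref{lem:mass}. If $N\ge1$, then Proposition~\ref{prop:multi}(4) and $\la_j\to0$ give, for large $t$,
\[
\|u(t)\|_{\dot H^1}=t^{-1}\|U(-1/t)\|_{\dot H^1}+O(1)\sim\max_j\la_j(t)^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauged}]
Write the solution as $v=\calG(u)$, where $u$ solves \eqref{CM}. We have $|v|=|u|$ and $\big||v'|-|u'|\big|\le\frac12|u|^3$. The inequality $\|g\|_{L^6}^3\le M(g)\|g'\|_{L^2}$, applied to both $u$ and $v$, gives $\|v(t)\|_{\dot H^1}\sim\|u(t)\|_{\dot H^1}$. It remains to transform the decompositions.

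First let $u$ be any solution as in Proposition~\ref{prop:multi}. By \eqref{eq:decoupling},
\[
\theta_{u(t)}=\theta_{z^*}+\sum_{j=1}^N\theta_{S_j(t)}+o(1)\quad\text{uniformly on }\R.
\]
Moreover, $\theta_{S_j}\to\pi\mathbf 1_{x>a_j}$ uniformly outside any neighborhood of $a_j$. Set $\beta_j=\theta_{z^*}(a_j)+(j-1)\pi$. Since $|S_j|^2$ concentrates at $a_j$, and $a_1<\dots<a_N$, we have in $L^2$
\begin{gather*}
-S_je^{-i\theta_u}=e^{-i\beta_j}\calG(S_j)+o(1)=[Q]_{\la_j,\ga_j-\beta_j,x_j}+o(1),\\
-\eps e^{-i\theta_u}\to\td z^*\coloneqq\calG(z^*)\prod_{j=1}^N\operatorname{sgn}(a_j-x).
\end{gather*}
Adding these, we obtain
\begin{equation}\label{eq:gauged}
\calG(u(t))-\sum_{j=1}^N[Q]_{\la_j,\ga_j-\beta_j,x_j}\to\td z^*\quad\text{in }L^2.
\end{equation}
By Lemma~\ref{lem:smooth}, the same holds with the smooth parameters. The function $\calG(z^*)$ is in $H^1$ and vanishes at each $a_j$, so $\td z^*\in H^1$. Also $|\td z^*|=|z^*|$, so the mass identity and the weighted bound carry over. This settles the case $T<\infty$.

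If $T=\infty$ and $v(0)\in H^{1,1}$, then $u_0\in H^{1,1}$. Since $\calG$ commutes with $\calC_t$, we have $v(t)=\calC_t\calG(U(-1/t))$. Apply \eqref{eq:gauged} to $U$. This gives \eqref{eq:global pre} for $v$, with $Q$, $\ga_j^U-\beta_j$, and $\td z^*\in H^{1,1}$ in place of $\calR$, $\ga_j^U$, and $z^*$. We conclude as before, using \eqref{eq:three} with $g=Q$ and the profile $v^*\in H^{1,1}$ defined by $\widehat{v^*}(\xi)=(4\pi i)^{1/2}\td z^*(2\xi)$.
\end{proof}

\end{document}
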